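\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\regret}{\mathrm{Regret}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\sG}{\mathsf{g}}
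\newcommand{\sN}{\mathsf{n}}

\title{Optimal regret exponents for reinforcement learning\\
with a hidden quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent that controls an unknown quantum process has to learn it from the same
measurements that earn its reward. We study this problem for a hidden memory of
dimension $S$ that evolves under unknown channels and is probed by instruments,
over $K$ episodes of $L$ rounds. Lumbreras, Huang, Hu, Fanizza and Gu proved
$\sqrt K$ regret when every instrument has a recovery map of norm at most
$\kappa$. For continuous families of measurements their prefactor grows as
$\kappa^2S^{10}L^3$. We prove expected regret
$\mathcal O(\kappa S^3L^2\sqrt{K\log(SK)})$ for every known family of such
instruments, whatever the numbers of actions and outcomes. We also prove lower
bounds $\Omega(S^3L^{3/2}\sqrt K)$ and $\widetilde\Omega(\kappa S^2L^2\sqrt K)$,
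which show that each of the exponents of $\kappa$, $S$ and $L$ is optimal. The
optimal dependence on $\kappa$ and $L$ is attained for finitely many unknown
instruments as well. The upper bound rests on an analysis of posterior sampling
that tracks only $\tO(S^2)$ bits about each channel, although a channel has
about $S^4$ parameters. As an application, we lower the dissipation bound for
state-agnostic work extraction from correlated sources.
\end{abstract}

\tableofcontents

\section{Introduction}

Reinforcement learning asks an agent to collect reward from an environment
whose dynamics it discovers only by acting. The task is hardest when the state
of the environment is hidden. Partially observable Markov decision processes
(POMDPs) can require exponentially many episodes~\cite{KAL}, but they become
learnable when observations carry enough information about the hidden
state~\cite{LCSJ}.

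Lumbreras, Huang, Hu, Fanizza and Gu~\cite{LHHFG} extended this theory to
environments with a quantum memory, which they model as input-output quantum
hidden Markov models (QHMMs). They showed that an optimistic maximum-likelihood
algorithm has regret $\tO(\sqrt K)$ and that this power of $K$ is optimal. In
the other parameters their upper and lower bounds are far apart. The memory
dimension, for example, enters the upper bounds as $S^6$ or $S^{10}$ and does
not enter the lower bounds. Since $S$ doubles with each qubit, we ask:

\begin{center}
\textit{How does the cost of learning a quantum process grow with the size of
its memory,\\ the length of the interaction, and the weakness of the
measurements?}
\end{center}

We determine the exponent of each of these three quantities.

\paragraph{Organization of the paper.}
Sections~\ref{sec:results}--\ref{sec:related} present the results, their limits
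and earlier work. Section~\ref{sec:model} fixes the model and
Section~\ref{sec:alg} the algorithm. The upper bounds are proved in
Section~\ref{sec:known} for known instruments and in Section~\ref{sec:unknown}
for unknown ones. Section~\ref{sec:lower} proves the lower bounds, and
Section~\ref{sec:work} treats work extraction.

\subsection{Results}\label{sec:results}

\subsubsection{The Setting}

We keep the model and the assumption of~\cite{LHHFG}. In each round the agent
applies an instrument with $O$ outcomes to the memory, and then an unknown
channel acts. Each instrument is \emph{$\kappa$-robust}: its full output is a
linear function of its outcome distribution, and this function has norm at most
$\kappa$. We write $A$ for the number of actions when it is finite. Rewards lie
in $[-1,1]$, and all bounds scale linearly with their range.

\subsubsection{Regret Guarantees and Technical Contributions}

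\begin{theorem}[Informal: Upper Bounds]
For every known family of $\kappa$-robust instruments, finite or not, there is a
learner with expected regret $\mathcal O(\kappa S^3L^2\sqrt{K\log(SK)})$ in every
environment. For $A$ unknown $\kappa$-robust instruments, there is a learner
with expected regret $\tO(\kappa S^2(AO)^{3/2}L^2\sqrt K)$. Both bounds also
hold with high probability, up to logarithmic factors.
\end{theorem}

See Theorems~\ref{thm:known} and~\ref{thm:unknown} for precise statements and
Table~\ref{tab} for a comparison.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
 & Lumbreras et al.~\cite{LHHFG} & This paper\\
\hline
Finitely many known instruments & $\kappa^2S^6A^2O^2L^2\sqrt{(L+AO)K}$
 & $\kappa S^3L^2\sqrt K$\\
Continuous known POVMs & $\kappa^2S^{10}L^2\sqrt{(L^2+LO)K}$
 & $\kappa S^3L^2\sqrt K$\\
Arbitrary known instruments & not treated & $\kappa S^3L^2\sqrt K$\\
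Finitely many unknown instruments & $\kappa^2S^6A^2O^2L^2\sqrt{(L+AO)K}$
 & $\kappa S^2(AO)^{3/2}L^2\sqrt K$\\
\hline
Lower bound, $\kappa=1$ & $\sqrt{LK}$ & $S^3L^{3/2}\sqrt K$\\
Lower bound, large $\kappa$ & $K$, for $K\lesssim\kappa/L$
 & $\kappa S^2L^2\sqrt K$\\
\hline
\end{tabular}
\caption{Regret bounds, without constants and logarithmic factors.}\label{tab}
\end{table}

The bound for known instruments uses three ideas.

\paragraph{Learning one input-output pair.}
Information-theoretic regret bounds have the form
$\sqrt{\text{dimension}\times\text{entropy}\times K}$. For a channel, both
factors are naturally of order $S^4$. We reduce the entropy to $\tO(S^2)$. To do
so we draw one auxiliary trajectory of the optimal policy and record only the
states that enter and leave the channel on that trajectory.

\paragraph{Sketching the channel.}
The input of a channel is hidden, and under the posterior it is correlated with
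the channel itself. We control this correlation through a random linear map
that equals the channel on average and is described by $\tO(S^2)$ bits.

\paragraph{Using the recovery map once.}
Errors are carried forward by channels, which do not amplify them. The recovery
map enters only when a local error is compared with the information gained, so
$\kappa$ appears to the first power.

\subsubsection{Optimality of the Exponents}

\begin{theorem}[Informal: Lower Bounds]
Once $K$ exceeds a polynomial in the other parameters, there are known
instruments that force regret $\Omega(S^3L^{3/2}\sqrt K)$ with $\kappa=1$. For
$\kappa\ge5$ and $L\gtrsim\log\kappa$, there are known instruments that force
regret $\Omega(\kappa S^2L^2\sqrt K/\log(\kappa L))$. Hence a general bound
$\tO(\kappa^aS^bL^c\sqrt K)$ holds if and only if $a\ge1$, $b\ge3$ and $c\ge2$.
\end{theorem}

These are Theorems~\ref{thm:lowS} and~\ref{thm:lowL} and
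Corollary~\ref{cor:exp}.

\subsection{Discussion}

\subsubsection{What the Bounds Settle}

For a memory of fixed dimension $S\ge6$, the minimax regret is
$\widetilde\Theta(\kappa L^2\sqrt K)$ in the range of Theorem~\ref{thm:lowL}.
For fixed $\kappa$ and $L\ge4$, it is $\widetilde\Theta(S^3\sqrt K)$ in the range
of Theorem~\ref{thm:lowS}. Fully observed problems have horizon dependence
$L^{3/2}$~\cite{ZGS,GH}, so hiding the memory costs a factor of about $\sqrt L$
even at constant $\kappa$. On the other hand, a general linear bandit with $S^4$
parameters has regret of order $S^4\sqrt K$, and the structure of a channel saves
a factor of $S$.

\subsubsection{Limitations and Open Problems}

\paragraph{The joint rate.}
The exponents are shown to be optimal by two different families. When all
parameters grow together, a factor $\min\{S,\kappa\sqrt L\}$ and logarithms
separate our upper and lower bounds. For unknown instruments we do not claim
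that the powers of $S$, $A$ and $O$ are optimal.

\paragraph{Computation.}
As in~\cite{LHHFG}, the guarantees are statistical. Our learner is explicit but
not computationally efficient. We do not know whether optimistic maximum
likelihood attains the same rate.

\subsection{Related Works}\label{sec:related}

\paragraph{Quantum processes and bandits.}
The closest work is~\cite{LHHFG}, from which we take the model, the assumption
and the thermodynamic application. Quantum bandits~\cite{LHT} and the online
control problem of Yuan and Shi~\cite{YS} use a freshly prepared system in each
round and have no hidden memory.

\paragraph{Revealing POMDPs.}
In the classical case, Chen, Bai and Mei~\cite{CBM} and Chen et
al.~\cite{CWXMB} obtained the optimal dependence on the analogue of $\kappa$.
With the total reward normalized to one, the sample complexity bounds
in~\cite{CWXMB} scale as $L$ from below and $L^3$ from above. Our regret bounds
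correspond to $L^2$ in these units. Section~\ref{sec:lock} builds on the idea of
a weakly revealing combination lock~\cite{KAL,LCSJ,CWXMB}. We obtain the higher
power of $L$ by placing many short locks in series.

\paragraph{Linear mixture models.}
With measure-and-prepare instruments the memory is known after each round, and a
QHMM is a linear mixture MDP with about $S^4$ parameters per round. The rates for
that class~\cite{ZGS,GH} correspond to a leading term $\tO(S^4L^{3/2}\sqrt K)$.
In this special case that term is smaller than ours when $L>S^2$, but those
results do not cover a hidden memory. Section~\ref{sec:cube} adapts the chain of
hypercube bandits of~\cite{ZGS}.

\paragraph{Posterior sampling.}
Our learner is built from posterior sampling~\cite{ORV}. Tang et al.~\cite{Tang}
analyzed it for classical POMDPs, with a Bayesian bound that is quadratic in the
analogue of $\kappa$ and scales as $L^{5/2}$. We use the information-theoretic
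method and the rank inequality of Russo and Van Roy~\cite{RVR}. Compressed
learning targets appear in~\cite{DVR,MPSA}. Passing from Bayesian to worst-case
regret by duality is standard; see~\cite{LS}. Random maps of Kraus rank one that
average to a given channel were used by Lancien and Winter~\cite{LW}, and
Lemma~\ref{lem:sketch} is a discrete variant of their construction. To our
knowledge, the learning target of Section~\ref{sec:target} and the use of such
maps to handle hidden inputs are new.

\section{The Input-Output QHMM Framework}\label{sec:model}

\subsection{Notation}

We assume $S\ge2$, and logarithms are natural. A channel is a completely positive
trace-preserving map on $S\times S$ matrices. Channels do not increase the trace
norm $\|\cdot\|_1$. For $\varepsilon\le1$, any subset of the unit ball of an
$n$-dimensional real normed space contains an $\varepsilon$-net of itself with at
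most $(3/\varepsilon)^n$ points. Terms of the form $0/0$ are read as zero.

\subsection{Environment}

Each action $a$ in a set $\mathcal A$ labels an instrument
$(\Phi^a_o)_{o\in[O]}$, that is, a tuple of completely positive maps whose sum is
a channel. An environment is a tuple of channels
$\omega=(\cE_0,\dots,\cE_{L-1})$. The unknown initial state is written as
$\cE_0(\sigma_0)$ for a fixed state $\sigma_0$. The instruments are known, except
in Section~\ref{sec:unknown}, where they are part of $\omega$.

Set $\sigma_\omega(\emptyset)=\sigma_0$. For a trajectory
$\tau=(a_1,o_1,\dots,a_l,o_l)$, define
\begin{equation}
\rho_\omega(\tau)=\cE_l(\sigma_\omega(\tau)),\qquad
\sigma_\omega(\tau,a,o)=\Phi^a_o(\rho_\omega(\tau)),\qquad
p_\omega(\tau)=\Tr\sigma_\omega(\tau).
\end{equation}
Thus $\sigma_\omega(\tau)$ and $\rho_\omega(\tau)$ are the unnormalized states
before and after the channel $\cE_l$.

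\subsection{Policies and objectives}

A policy $\pi$ maps trajectories to actions. We treat a randomized policy as a
random choice of such a map before the episode. Let $\cT_l(\pi)$ be the set of the
$O^l$ trajectories of length $l$ that are consistent with $\pi$. Under $\pi$, the
first $l$ rounds have law $p_\omega$ on $\cT_l(\pi)$.

Round $l$ pays a known reward $r_l(a_l,o_l)\in[-1,1]$. Let $V^\pi(\omega)$ be the
expected total reward of an episode and let $V^*(\omega)=\sup_\pi V^\pi(\omega)$.
A learner chooses the policy $\pi^k$ of episode $k$ from the earlier episodes, and
\[
\regret(K)=\sum_{k=1}^K\big(V^*(\omega)-V^{\pi^k}(\omega)\big).
\]

\subsection{Undercomplete assumption}

\begin{assumption}[$\kappa$-robustness~\cite{LHHFG}]\label{ass}
Let $\mathcal P^a(X)=\sum_o\Phi^a_o(X)\otimes\proj o$. For each $a$ there is a
linear map $R^a$ such that $R^a\circ\Tr_S\circ\,\mathcal P^a=\mathcal P^a$ and
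$\|R^a(X)\|_1\le\kappa\|X\|_1$ for all diagonal $X$.
\end{assumption}

Let $R^a_{oj}$ be the $o$-th diagonal block of $R^a(\proj j)$. Pinching does not
increase the trace norm, so
\begin{equation}\label{eq:rec}
\Phi^a_o(X)=\sum_{j}\Tr[\Phi^a_j(X)]\,R^a_{oj},
\qquad \sum_o\|R^a_{oj}\|_1\le\kappa\quad\text{for all }j.
\end{equation}
Conversely, matrices satisfying~\eqref{eq:rec} define a map as in
Assumption~\ref{ass}. Taking traces shows that $\kappa\ge1$. A measure-and-prepare
instrument $\Phi_o(X)=\Tr(M_oX)\varsigma_o$ has $\kappa=1$, with
$R_{oj}=\delta_{oj}\varsigma_o$. The seminorm
$\|X\|_a\coloneqq\sum_o\|\Phi^a_o(X)\|_1$ satisfies
\begin{equation}\label{eq:semi}
\|X\|_a\le\|X\|_1,\qquad \|X\|_a\le\kappa\sum_j|\Tr\Phi^a_j(X)|.
\end{equation}

\section{Posterior Sampling for QHMMs}\label{sec:alg}

\subsection{The algorithm}

Take a net of the set of channels, with resolution $1/(LK^2)$ in the induced trace
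norm on Hermitian inputs. If the instruments are unknown, take such a net of the
$\kappa$-robust instruments as well. These nets have at most $(3LK^2)^{S^4}$ and
$(3LK^2)^{OS^4}$ points, respectively. Let $\Omega_0$ be the finite set of
environments built from net points. For each $\omega\in\Omega_0$, fix a policy
$\pi_\omega$ with $V^{\pi_\omega}(\omega)\ge V^*(\omega)-1/K$.

Given a prior on $\Omega_0$, posterior sampling repeats three steps in each episode.
\begin{enumerate}
\item \textbf{Sampling.} Draw $\omega'$ from the current posterior $\nu$.
\item \textbf{Execution.} Play $\pi_{\omega'}$ and observe the trajectory $\tau$.
\item \textbf{Update.} Multiply $\nu(\omega)$ by $p_\omega(\tau)$ and normalize. If
all these products vanish, keep $\nu$.
\end{enumerate}
Its \emph{Bayesian regret} is $\E\,\regret(K)$ when the true environment is drawn
from the prior. It suffices to bound this quantity, by the following reduction,
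which is proved in Appendix~\ref{app}.

\begin{proposition}[Worst-case guarantees]\label{prop:worst}
Suppose that the Bayesian regret is at most $\mathfrak B$ for every prior on
$\Omega_0$.
\begin{enumerate}
\item There is an explicit finite list of priors such that posterior sampling from a
uniformly chosen member has $\E\,\regret(K)\le\mathfrak B+7L$ in every environment,
including those outside $\Omega_0$.
\item For each $\delta\in(0,1)$ there is a learner that, in every environment, has
regret $\mathcal O\big((\mathfrak B+L\sqrt{K\log(2/\delta)})\log(2/\delta)\big)$ with
probability at least $1-\delta$.
\end{enumerate}
\end{proposition}

\subsection{Regret and information in one episode}

Fix an episode $k$ and the history before it, and let $\nu$ be the posterior. From
now on $\omega$ ranges over the support of $\nu$. We write $\bar p$, $\bar\sigma$
and $\bar\rho$ for posterior means, and
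\[
\tv(\omega)=\frac12\sum_{\tau\in\cT_L(\pi_\omega)}|p_\omega(\tau)-\bar p(\tau)|.
\]
The true environment $\omega$ and the sample $\omega'$ are independent with law
$\nu$. Exchanging them shows that the expected regret of the episode is at most
\begin{equation}\label{eq:match}
\frac1K+\E_\nu\big[V^{\pi_\omega}(\omega)-V^{\pi_\omega}(\omega')\big]
\le\frac1K+2L\,\E_\nu\tv(\omega).
\end{equation}

A \emph{learning target} is a random variable $Y$ with values in a finite set
$\mathcal Y$, drawn from the true environment by a fixed stochastic map before the
first episode. The learner never sees it, so its law given $\omega$ is not affected
by the history. We write $p^y$, $\sigma^y$ and $\rho^y$ for posterior means given
$Y=y$. Let $I_k(Y)$ be the mutual information, under the posterior, between $Y$ and
the policy and trajectory of episode $k$.

For a policy $\pi$ and $\tau\in\cT_l(\pi)$, define
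\[
D^y_\pi(\tau)=\sum_{\tau'}|p^y(\tau')-\bar p(\tau')|,\qquad
\Delta^y_\pi(\tau)=\sum_{\tau'}
\frac{(p^y(\tau')-\bar p(\tau'))^2}{p^y(\tau')+\bar p(\tau')},
\]
where both sums run over the extensions $\tau'\in\cT_L(\pi)$ of $\tau$.

\begin{lemma}\label{lem:info}
For each $l$, the following inequalities hold pointwise on $\cT_l(\pi)$:
\begin{equation}\label{eq:point}
(D^y_\pi)^2\le(p^y+\bar p)\,\Delta^y_\pi,\qquad p^y+\bar p\le4\bar p+\Delta^y_\pi.
\end{equation}
Moreover,
\begin{gather}
\sum_y\Pr(Y=y)\sum_\omega\nu(\omega)
\sum_{\tau\in\cT_l(\pi_\omega)}\Delta^y_{\pi_\omega}(\tau)\le2I_k(Y),\label{eq:info}\\
\sum_{k=1}^K\E\sqrt{I_k(Y)}\le\sqrt{K\log|\mathcal Y|},\label{eq:chain}
\end{gather}
where $\Pr$ is the posterior probability and the last expectation is over histories.
\end{lemma}

\begin{proof}
The first part of~\eqref{eq:point} is the Cauchy--Schwarz inequality. The second
follows by summing $(u-v)^2/(u+v)\ge u-3v$ over $\tau'$.

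Since $(u-v)^2/(u+v)\le2(\sqrt u-\sqrt v)^2$, the innermost sum in~\eqref{eq:info} is
at most $2\sum(\sqrt{p^y}-\sqrt{\bar p})^2\le2\,\mathrm{KL}(p^y\|\bar p)$, computed on
$\cT_L(\pi_\omega)$. The sampled policy is independent of the true environment and of
$Y$, so the average of these divergences is $I_k(Y)$.

The chain rule for mutual information gives $\sum_k\E I_k(Y)\le\log|\mathcal Y|$, and
\eqref{eq:chain} follows by Cauchy--Schwarz.
\end{proof}

By distinguishing the cases $\Delta\le q$ and $\Delta>q$, we also have
\begin{equation}\label{eq:min}
\min\{q^2,\ (4q+\Delta)\Delta\}\le5q\Delta\qquad\text{for }q,\Delta\ge0.
\end{equation}

\begin{lemma}[Weighted rank inequality, after~\cite{RVR}]\label{lem:rank}
If a real square matrix $(e_{ii'})$ has rank at most $r$ and the weights $w_i$ are
positive, then $\big(\sum_ie_{ii}\big)^2\le r\sum_{i'}w_{i'}\sum_ie_{ii'}^2/w_i$.
\end{lemma}

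\begin{proof}
The matrix $M_{ii'}=e_{ii'}\sqrt{w_{i'}/w_i}$ has the same trace and rank, and
$|\Tr M|\le\|M\|_1\le\sqrt r\,\|M\|_2$.
\end{proof}

\section{Regret analysis for known instruments}\label{sec:known}

\subsection{A low-entropy sketch of a channel}

\begin{lemma}[Channel sketch]\label{lem:sketch}
There is a set of at most $(2S^2+1)^{4S^2}$ linear maps with the following property.
For every channel $\cE$ there is a random member $\Psi$ of this set such that, for
every matrix $X$,
\[
\E\,\Psi(X)=\cE(X),\qquad \E\,\|\Psi(X)\|_1^2\le4\|X\|_1^2.
\]
\end{lemma}

\begin{proof}
Take at most $S^2$ Kraus operators $W_i$ of $\cE$, and let $W=\sum_i\epsilon_iW_i$
with independent uniform signs $\epsilon_i$. Then $\E\,WXW^\dagger=\cE(X)$. A unit
vector $v$ has $\sum_i\|W_iv\|^2=1$. Hence $\|Wv\|\le S$, $\E\|Wv\|^2=1$, and
\[
\E\|Wv\|^4=1+2\sum_{i\ne j}\big(\operatorname{Re}\langle W_iv,W_jv\rangle\big)^2\le3.
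\]

Round the real and imaginary parts of all entries of $W$, independently and without
bias, to neighbouring multiples of $1/S$. Each rounded number lies in $[-S,S]$ and so
has at most $2S^2+1$ possible values. Do this twice, independently given $W$, to obtain
$W'$ and $W''$. Set $\Psi(X)=W'XW''^\dagger$. This gives the stated count, and
$\E[\Psi(X)\mid W]=WXW^\dagger$ gives the stated mean.

Rounding adds variance at most $1/(2S^2)$ to each entry, so
$\E[\|W'v\|^2\mid W]\le\|Wv\|^2+1/(2S)\le\|Wv\|^2+1/4$. For unit vectors $u$ and $v$,
Cauchy--Schwarz then gives
\[
\E\|\Psi(\ket u\!\bra v)\|_1^2=\E\,\|W'u\|^2\|W''v\|^2
\le\E\big(\|Wu\|^2+\tfrac14\big)\big(\|Wv\|^2+\tfrac14\big)
\le3+\tfrac12+\tfrac1{16}<4.
\]
For general $X$, use the singular value decomposition and Minkowski's inequality.
\end{proof}

\subsection{The learning target}\label{sec:target}

By~\eqref{eq:rec}, the state after outcome $o$ depends on the probabilities of all
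outcomes $j$. We weight trajectories accordingly. For each $a$, choose a stochastic
matrix $Q^a$ with
\begin{equation}\label{eq:Q}
Q^a(o|j)\ge\frac12\delta_{oj}+\frac1{2\kappa}\|R^a_{oj}\|_1.
\end{equation}
This is possible because the right side sums over $o$ to at most one. For a function
$f$ on trajectories, put
\[
(Qf)(h,a,o)=\sum_jQ^a(o|j)f(h,a,j),\qquad (Qf)(\emptyset)=f(\emptyset).
\]
The operator $Q$ resamples the last outcome. It preserves sums over that outcome, and
$Qf\ge f/2$ when $f\ge0$. Write $q_\omega=Qp_\omega$ and $\bar q=Q\bar p$. Both are
probability distributions on each $\cT_l(\pi)$.

Fix a $(1/K)$-net of the density matrices in trace norm, with at most $(3K)^{S^2}$
points. For $\tau$ of length $l<L$, let $z(\omega,\tau)=(s,t)$, where $s$ is a net point
nearest to $\sigma_\omega(\tau)/p_\omega(\tau)$ and $t$ is a net point nearest to
$\cE_l(s)$. If $p_\omega(\tau)=0$, take $s$ to be a fixed net point.

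\begin{definition}[Target for round $l$]
Let $0\le l<L$. Given $\omega$, draw $\tau$ from $q_\omega$ on $\cT_l(\pi_\omega)$ and
set $Z_l=z(\omega,\tau)$. Independently, draw a sketch $\Psi_l$ of $\cE_l$. The target
is $Y_l=(Z_l,\Psi_l)$.
\end{definition}

The set $\mathcal Y_l$ of its values satisfies
\begin{equation}\label{eq:entropy}
\log|\mathcal Y_l|\le2S^2\log(3K)+4S^2\log(2S^2+1)\le8S^2\log(2SK).
\end{equation}
For a value $z$ of $Z_l$ with positive posterior probability, and $\tau$ of length $l$,
define
\[
\cF_z=\E_\nu[\cE_l\mid Z_l=z],\qquad
\err_z(\tau,a)=\big\|\cF_z(\bar\sigma(\tau))-\bar\rho(\tau)\big\|_a.
\]
The map $\cF_z$ is a mixture of channels, and is therefore a channel.

\subsection{Controlling error propagation}

Let $\cG_l(\omega)$ be the set of $\tau\in\cT_l(\pi_\omega)$ such that $\tau$ and all its
prefixes satisfy
\begin{equation}\label{eq:good}
p_\omega>0,\qquad\bar p\le3p_\omega,\qquad\bar q\le7q_\omega.
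\end{equation}
In particular $\cG_0(\omega)=\{\emptyset\}$. For $l<L$ and $\tau\in\cG_l(\omega)$, the
value $z(\omega,\tau)$ has positive posterior probability. We can thus define the local
error
\[
T_l(\omega)=\sum_{\tau\in\cG_l(\omega)}\err_{z(\omega,\tau)}\big(\tau,\pi_\omega(\tau)\big).
\]

\begin{lemma}[Error propagation]\label{lem:prop}
For every $\omega$, we have $\tv(\omega)\le8L/K+2\sum_{l=0}^{L-1}T_l(\omega)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The discarded trajectories.}
Let $\mathcal C$ be the set of one-round extensions, under $\pi_\omega$, of members of
$\cG_0\cup\dots\cup\cG_{L-1}$. Let $\mathcal B\subseteq\mathcal C$ consist of those with
$\bar p>3p_\omega$. No member of $\mathcal B$ is a proper prefix of another. They
therefore describe disjoint events, and
$\sum_{\mathcal B}(\bar p-p_\omega)\le\tv(\omega)$.

If a member of $\mathcal C$ has $\bar q>7q_\omega$, then at that member
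\[
p_\omega\le2q_\omega\le\tfrac12(\bar q-3q_\omega)\le\tfrac12Q\big[(\bar p-3p_\omega)_+\big].
\]
The set $\mathcal C$ is closed under changing the last outcome, so the right side sums
over $\mathcal C$ to $\frac12\sum_{\mathcal B}(\bar p-3p_\omega)$. Every trajectory of
length $L$ outside $\cG_L$ begins with a member of $\mathcal C$ that
violates~\eqref{eq:good}. Hence
\[
\sum_{\cT_L(\pi_\omega)\setminus\cG_L}p_\omega
\le\sum_{\mathcal B}p_\omega+\frac12\sum_{\mathcal B}(\bar p-3p_\omega)
=\frac12\sum_{\mathcal B}(\bar p-p_\omega)\le\frac12\tv(\omega).
\]
Put $d_l=\sum_{\tau\in\cG_l}\|\sigma_\omega(\tau)-\bar\sigma(\tau)\|_1$. Since
$\tv(\omega)=\sum_{\cT_L(\pi_\omega)}(p_\omega-\bar p)_+$, we obtain
$\tv(\omega)\le\frac12\tv(\omega)+d_L$, that is, $\tv(\omega)\le2d_L$.

\textbf{Step 2: $\cF_z$ acts correctly on the true input.}
Let $\tau\in\cG_l$ and $z=z(\omega,\tau)=(s,t)$. In every environment that can produce
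$Z_l=z$, the $l$-th channel maps $s$ to within $1/K$ of $t$. By convexity, so does
$\cF_z$. Thus $\|(\cE_l-\cF_z)(s)\|_1\le2/K$, where $\cE_l$ is the channel of $\omega$.
As $s$ is within $1/K$ of the normalized input,
\[
\|(\cE_l-\cF_z)(\sigma_\omega(\tau))\|_1\le4p_\omega(\tau)/K.
\]

\textbf{Step 3: The recursion.}
At such a $\tau$,
\[
\rho_\omega-\bar\rho=(\cE_l-\cF_z)(\sigma_\omega)+\cF_z(\sigma_\omega-\bar\sigma)
+\big(\cF_z(\bar\sigma)-\bar\rho\big).
\]
The instruments are known, so $\bar\sigma(\tau,a,o)=\Phi^a_o(\bar\rho(\tau))$. Using
\eqref{eq:semi} and the contractivity of $\cF_z$,
\[
d_{l+1}\le\sum_{\tau\in\cG_l}\|\rho_\omega(\tau)-\bar\rho(\tau)\|_{\pi_\omega(\tau)}
\le\frac4K+d_l+T_l(\omega).
\]
Since $d_0=0$, the lemma follows.
\end{proof}

\subsection{Bounding local errors by information gain}

\begin{lemma}\label{lem:local}
Fix $l<L$, any policy $\pi$, and a value $z$ of $Z_l$ with positive posterior
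probability. Let $\Delta^z_\pi=\E_\nu[\Delta^{Y_l}_\pi\mid Z_l=z]$. Then every
$\tau\in\cT_l(\pi)$ satisfies
\[
\err_z(\tau,\pi(\tau))^2\le80\kappa^2\,\bar q(\tau)\,(Q\Delta^z_\pi)(\tau).
\]
\end{lemma}

\begin{proof}
We drop the subscript $\pi$ and write $Y=Y_l$, $\Psi=\Psi_l$, $a=\pi(\tau)$ and
$\E_z=\E_\nu[\,\cdot\mid Z_l=z]$. Let $p^z=\E_zp_\omega$ and $\rho^z=\E_z\rho_\omega$, and
put $f=\sqrt{(4\bar p+\Delta^z)\Delta^z}$. Averaging~\eqref{eq:point} gives
$(p^z+\bar p)\Delta^z\le f^2$.

\textbf{Step 1: Insert the sketch.}
Given $\omega$ and $Z_l$, the mean of $\Psi$ is $\cE_l$. Also, $\Psi$ is a function of
$Y$. Using these two facts in turn, we find at $\tau$ that
\begin{align}
\cF_z(\bar\sigma)-\bar\rho
&=(\rho^z-\bar\rho)+\E_z\big[\cE_l(\bar\sigma-\sigma_\omega)\big]\notag\\
&=(\rho^z-\bar\rho)+\E_z\big[\Psi(\bar\sigma-\sigma_\omega)\big]
=(\rho^z-\bar\rho)+\E_z\big[\Psi(\bar\sigma-\sigma^Y)\big].\label{eq:split}
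\end{align}

\textbf{Step 2: The output term.}
By~\eqref{eq:semi}, \eqref{eq:point} and Cauchy--Schwarz,
\[
\|\rho^z(\tau)-\bar\rho(\tau)\|_a\le\kappa\sum_j|p^z(\tau,a,j)-\bar p(\tau,a,j)|
\le\kappa\,\E_zD^Y(\tau)\le\kappa f(\tau).
\]

\textbf{Step 3: The input term.}
For $l=0$ the last term of~\eqref{eq:split} vanishes. Otherwise write $\tau=(h,b,o)$ and
$\tau_j=(h,b,j)$. By~\eqref{eq:rec},
\[
\bar\sigma(\tau)-\sigma^Y(\tau)=\sum_j\big(\bar p(\tau_j)-p^Y(\tau_j)\big)R^b_{oj}.
\]
Let $\xi_j=\|\Psi(R^b_{oj})\|_1$, which is a function of $Y$. The tower rule and
Lemma~\ref{lem:sketch} give
\[
\E_z\big[\xi_j^2\,(p^Y+\bar p)(\tau_j)\big]=\E_z\big[\xi_j^2\,(p_\omega+\bar p)(\tau_j)\big]
\le4\|R^b_{oj}\|_1^2\,(p^z+\bar p)(\tau_j).
\]
Hence, by~\eqref{eq:point} and Cauchy--Schwarz, the last term of~\eqref{eq:split} has trace
norm at most
\[
\sum_j\E_z\big[\xi_jD^Y(\tau_j)\big]\le2\sum_j\|R^b_{oj}\|_1\,f(\tau_j).
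\]

\textbf{Step 4: Conclusion.}
By~\eqref{eq:Q}, the two bounds add up to at most $4\kappa(Qf)(\tau)$. Cauchy--Schwarz
gives $(Qf)^2\le(4\bar q+Q\Delta^z)\,Q\Delta^z$. Moreover, $\cF_z(\bar\sigma)$ and $\bar\rho$
are positive with trace $\bar p$, so $\err_z\le2\bar p\le4\kappa\bar q$. Therefore
\[
\err_z^2\le16\kappa^2\min\big\{\bar q^{\,2},\ (4\bar q+Q\Delta^z)\,Q\Delta^z\big\},
\]
and~\eqref{eq:min} completes the proof.
\end{proof}

In $T_l(\omega)$ the value $z$ depends on the policy and the trajectory. In~\eqref{eq:info}
the target and the policy are independent. The rank inequality connects the two.

\begin{lemma}\label{lem:decouple}
For each $l<L$, we have $\E_\nu T_l(\omega)\le34\,\kappa S^2\sqrt{I_k(Y_l)}$.
\end{lemma}

\begin{proof}
Index the pairs $(\omega,\tau)$ with $\tau\in\cG_l(\omega)$ by $i$. Write
$a_i=\pi_{\omega_i}(\tau_i)$, $z_i=z(\omega_i,\tau_i)$ and
$w_i=\nu(\omega_i)\bar q(\tau_i)>0$. Choose a real linear functional $g_i$ on Hermitian
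matrices with $|g_i(X)|\le\|X\|_{a_i}$ for all $X$, and with $g_i(X)=\|X\|_{a_i}$ at
$X=\cF_{z_i}(\bar\sigma(\tau_i))-\bar\rho(\tau_i)$. Set
\[
e_{ii'}=\nu(\omega_i)\,g_i\big(\cF_{z_{i'}}(\bar\sigma(\tau_i))-\bar\rho(\tau_i)\big).
\]
The trace of this matrix is $\E_\nu T_l$. Its column $i'$ is an affine function of
$\cF_{z_{i'}}$. Channels lie in a real affine space of dimension $S^4-S^2$, so the rank is
at most $S^4$.

By Lemma~\ref{lem:local}, and because $Q$ preserves sums over $\cT_l(\pi_\omega)$,
\[
\sum_i\frac{e_{ii'}^2}{w_i}\le80\kappa^2\sum_\omega\nu(\omega)
\sum_{\tau\in\cT_l(\pi_\omega)}\Delta^{z_{i'}}_{\pi_\omega}(\tau).
\]
The condition $\bar q\le7q_\omega$ and the definition of $Z_l$ give
$\sum_{i':\,z_{i'}=z}w_{i'}\le7\Pr(Z_l=z)$. Lemma~\ref{lem:rank} and~\eqref{eq:info} now
yield
\[
(\E_\nu T_l)^2\le S^4\cdot7\cdot80\kappa^2\cdot2I_k(Y_l)\le34^2\kappa^2S^4I_k(Y_l).\qedhere
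\]
\end{proof}

\subsection{Cumulative regret bound for known instruments}

\begin{theorem}[Regret bound for known instruments]\label{thm:known}
Let $\mathcal A$ be any known family of instruments that satisfies Assumption~\ref{ass}.
There is a learner such that, in every environment,
\[
\E\,\regret(K)\le400\,\kappa S^3L^2\sqrt{K\log(2SK)}.
\]
For each $\delta\in(0,1)$ there is also a learner that, in every environment, has regret
$\mathcal O\big(\kappa S^3L^2\sqrt{K\log(2SK/\delta)}\,\log(2/\delta)\big)$ with probability
at least $1-\delta$.
\end{theorem}

\begin{proof}
Fix any prior on $\Omega_0$. By~\eqref{eq:match} and Lemmas~\ref{lem:prop}
and~\ref{lem:decouple}, the Bayesian regret is at most
\[
1+16L^2+136\,\kappa S^2L\sum_{l=0}^{L-1}\sum_{k=1}^K\E\sqrt{I_k(Y_l)}.
\]
The targets $Y_l$ do not depend on $k$. So~\eqref{eq:chain} and~\eqref{eq:entropy} bound
this by $1+16L^2+385\,\kappa S^3L^2\sqrt{K\log(2SK)}$. Apply Proposition~\ref{prop:worst} and
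use $1+16L^2+7L\le3S^3L^2$.
\end{proof}

\section{Extension to unknown instruments}\label{sec:unknown}

The finite-action analysis of~\cite{LHHFG} counts the instruments among the parameters to
be estimated. We now treat that case. For each instrument in the net, fix matrices as
in~\eqref{eq:rec}. Let the target $Y_l$ consist of $\cE_l$ and the $A$ instruments, so that
\begin{equation}\label{eq:entropy2}
\log|\mathcal Y_l|\le(AO+1)S^4\log(3LK^2).
\end{equation}

\begin{lemma}\label{lem:unknown}
In each episode, $2\,\E_\nu\tv(\omega)\le9\kappa AO\sum_{l=0}^{L-1}\sqrt{I_k(Y_l)}$.
\end{lemma}

\begin{proof}
The state after round $L$ is irrelevant. In that round we therefore replace $\Phi^a_o$ by
$\Tr\circ\,\Phi^a_o$ and $R^a_{oj}$ by the scalar $\delta_{oj}$. This preserves~\eqref{eq:rec}.

\textbf{Step 1: Propagation.}
Using the recovery matrices of $\omega$, define $\tilde\sigma(\emptyset)=\sigma_0$ and
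$\tilde\sigma(\tau,a,o)=\sum_j\bar p(\tau,a,j)R^a_{oj}$. Put
\[
d_l=\sum_{\tau\in\cT_l(\pi_\omega)}\|\sigma_\omega(\tau)-\tilde\sigma(\tau)\|_1,\qquad
T_l(\omega)=\sum_{(\tau,a,o)\in\cT_{l+1}(\pi_\omega)}
\big\|\Phi^a_o\cE_l(\tilde\sigma(\tau))-\tilde\sigma(\tau,a,o)\big\|_1.
\]
Contractivity gives $d_{l+1}\le d_l+T_l(\omega)$. Since $d_0=0$ and $d_L=2\tv(\omega)$, it
remains to bound $\E_\nu T_l$.

\textbf{Step 2: The local error as a seminorm.}
Let $l\ge1$. Consider vectors $v\in\mathbb R^{2A^2O^2}$ made of blocks
$(x^{aoa'},u^{aoa'})\in\mathbb R^O\times\mathbb R^O$. A value $y$ of $Y_l$ determines the
seminorm
\[
N_y(v)=\sum_{a,o,a',o'}\Big\|\Phi^{a'}_{o'}\cE_l\Big(\sum_jx^{aoa'}_jR^a_{oj}\Big)
-\sum_ju^{aoa'}_jR^{a'}_{o'j}\Big\|_1.
\]
Let $h\in\cT_{l-1}(\pi)$, and let $p$ be a real linear combination of the functions
$p_\omega$. Define $v(\pi,h;p)$ as follows. If $a=\pi(h)$ and $a'=\pi(h,a,o)$, the block
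$(a,o,a')$ has $x_j=p(h,a,j)$ and $u_j=p(h,a,o,a',j)$. All other blocks are zero. Then
\[
T_l(\omega)=\sum_{h\in\cT_{l-1}(\pi_\omega)}N_{Y_l(\omega)}\big(v(\pi_\omega,h;\bar p)\big).
\]
For $l=0$ we use the same definitions with a dummy round zero. It has one action and one
outcome, and it prepares $\sigma_0$. There is then a single $h$, with $\bar p(h)=1$.

By~\eqref{eq:rec}, $N_y(v(\pi,h;p))\le2\kappa\sum_{\tau'}|p(\tau')|$, where $\tau'$ runs over
the extensions of $h$ in $\cT_L(\pi)$. Also by~\eqref{eq:rec}, $N_y$ vanishes at
$v(\pi,h;p_\omega)$ whenever $Y_l(\omega)=y$, and hence at $v(\pi,h;p^y)$. Taking $p=\bar p$
and $p=\bar p-p^y$, and then using~\eqref{eq:point} and~\eqref{eq:min}, we get
\[
N_y\big(v(\pi,h;\bar p)\big)^2\le4\kappa^2\min\{\bar p(h),D^y_\pi(h)\}^2
\le20\kappa^2\,\bar p(h)\,\Delta^y_\pi(h).
\]

\textbf{Step 3: The rank inequality.}
Index the pairs $(\omega,h)$ with $h\in\cT_{l-1}(\pi_\omega)$ and $\bar p(h)>0$ by $i$. Put
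$v_i=v(\pi_{\omega_i},h_i;\bar p)$ and $w_i=\nu(\omega_i)\bar p(h_i)$. Choose linear
functionals $g_i$ with $|g_i|\le N_{Y_l(\omega_i)}$ and $g_i(v_i)=N_{Y_l(\omega_i)}(v_i)$.
The matrix $e_{ii'}=\nu(\omega_i)g_{i'}(v_i)$ has trace $\E_\nu T_l$ and rank at most
$2A^2O^2$. The weights $w_{i'}$ with $Y_l(\omega_{i'})=y$ sum to $\Pr(Y_l=y)$.
Lemma~\ref{lem:rank} and~\eqref{eq:info} give
$(\E_\nu T_l)^2\le80\kappa^2A^2O^2I_k(Y_l)$.
\end{proof}

\begin{theorem}[Regret bound for unknown instruments]\label{thm:unknown}
Suppose that the $A$ instruments are unknown and satisfy Assumption~\ref{ass} with a known
$\kappa$. There is a learner such that, in every environment,
\[
\E\,\regret(K)=\mathcal O\big(\kappa S^2(AO)^{3/2}L^2\sqrt{K\log(2LK)}\big).
\]
For each $\delta\in(0,1)$, a learner attains this bound with probability at least
$1-\delta$, up to a factor $\mathcal O(\log^{3/2}(2/\delta))$.
\end{theorem}

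\begin{proof}
By~\eqref{eq:match}, Lemma~\ref{lem:unknown}, \eqref{eq:chain} and~\eqref{eq:entropy2}, the
Bayesian regret is at most $1+9\kappa AOL^2\sqrt{K(AO+1)S^4\log(3LK^2)}$ for every prior.
Apply Proposition~\ref{prop:worst}.
\end{proof}

\section{Information-Theoretic Lower Bounds}\label{sec:lower}

Both constructions have the same outline. The memory contains a start state $\ket\sS$ and an
absorbing goal state $\ket\sG$, and it begins in $\ket\sS$. An episode opens with $B$ blocks
of rounds, which together take at most $L/2$ rounds. Each block ends in $\ket\sS$ or
$\ket\sG$, and the blocks pay nothing. Every later round pays one for the outcome $\sG$,
which in those rounds occurs exactly when the memory is in $\ket\sG$.

Every channel between rounds that is not specified below is the reset channel
\[
X\mapsto\bra\sG X\ket\sG\,\proj\sG+\big(\Tr X-\bra\sG X\ket\sG\big)\proj\sS.
\]
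Let $\zeta_b$ be the probability that the memory is in $\ket\sS$ after $b-1$ blocks. The value
of a policy is $1-\zeta_{B+1}$ times the number of paying rounds, which is at least $L/2$. We
put $\beta=1/(8B)$. The learner knows the instruments and the family of environments.

\subsection{Lower Bound for the Memory Dimension}\label{sec:cube}

\begin{theorem}\label{thm:lowS}
Let $S\ge4$, $L\ge4$ and $K\ge LS^{12}$. There are rewards and finitely many instruments with
$\kappa=1$ such that every learner has $\E\,\regret(K)=\Omega(S^3L^{3/2}\sqrt K)$ in some
environment.
\end{theorem}

\begin{proof}
\textbf{Step 1: Instruments.}
Let $D=S-2$, $n=D^2-1$ and $B=\lfloor L/4\rfloor$. The memory is
$\mathbb C^D\oplus\operatorname{span}\{\ket\sS,\ket\sG\}$, and $P$ projects onto $\mathbb C^D$.
Let $F_1,\dots,F_n$ be a Hilbert--Schmidt orthonormal basis of the traceless Hermitian matrices
on $\mathbb C^D$. For $i\in[n]$ and $a\in\{\pm1\}^n$, put
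\[
\varsigma_i=\frac{P+F_i}D,\qquad M_a=\beta\Big(P+\frac1{\sqrt n}\sum_ja_jF_j\Big).
\]
The operator norm is at most the Hilbert--Schmidt norm, so $\varsigma_i$ is a state and
$0\preceq M_a\preceq P$. Action $a$ has outcomes in $[n]\cup\{\sS,\sG\}$, with
\begin{gather*}
\Phi^a_i(X)=\tfrac1n\bra\sS X\ket\sS\,\varsigma_i,\qquad
\Phi^a_\sG(X)=\Tr\big[(M_a+\proj\sG)X\big]\proj\sG,\\
\Phi^a_\sS(X)=\Tr\big[(P-M_a)X\big]\proj\sS.
\end{gather*}
This is a measure-and-prepare instrument, so $\kappa=1$.

\textbf{Step 2: Environments.}
Let $\theta\in\{\pm1\}^{B\times n\times n}$ and $\eta=\sqrt{n/(22\beta K)}$. Block $b$ consists
of rounds $2b-1$ and $2b$. The channel between them is
$X\mapsto\mathcal N_b(PXP)+(\mathbb I-P)X(\mathbb I-P)$, where
\[
\mathcal N_b(X)=\Tr(X)\frac PD+\eta D\sqrt n\sum_{i,j}\theta_{bij}\Tr(F_iX)F_j.
\]
The Choi matrix of $\mathcal N_b$ is $\mathbb I/D$ plus a Hermitian matrix of Hilbert--Schmidt
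norm $\eta Dn^{3/2}$. The assumption on $K$ gives $\eta D^2n^{3/2}\le1$. Hence $\mathcal N_b$ is
a channel on $\mathbb C^D$, and also $\eta n\le1/2$.

If block $b$ starts in $\ket\sS$, the agent first sees a uniform $i\in[n]$. It then chooses $a$
and reaches $\ket\sG$ with probability
\[
\Tr\big[M_a\mathcal N_b(\varsigma_i)\big]=\beta\Big(1+\eta\sum_ja_j\theta_{bij}\Big)
\in[\beta/2,\,2\beta].
\]

\textbf{Step 3: Loss of a policy.}
Let $w_{bij}(\pi,\theta)$ be the probability that $a_j\ne\theta_{bij}$ in round $2b$, given that
block $b$ starts in $\ket\sS$ and shows $i$. With $p^*=\beta(1+\eta n)$,
\[
\zeta_{b+1}=(1-p^*)\zeta_b+\frac{2\beta\eta}n\,\zeta_b\sum_{i,j}w_{bij}.
\]
A policy that knows $\theta$ makes every $w_{bij}$ zero. Since
$(1-p^*)^{B-b}\zeta_b\ge(1-2\beta)^B\ge3/4$, unrolling the recursion gives
\[
V^*-V^\pi\ge\frac{3L\beta\eta}{4n}\sum_{b,i,j}w_{bij}(\pi,\theta).
\]

\textbf{Step 4: Indistinguishability.}
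Let $\theta'$ differ from $\theta$ only in the entry $(b,i,j)$. For a fixed policy, the law of the
action in round $2b$ does not depend on this entry, so
$w_{bij}(\pi,\theta)+w_{bij}(\pi,\theta')=1$. The outcome probabilities of the two environments
differ only in round $2b$, and only after outcome $i$, which has probability at most $1/n$. By the
chain rule and $\mathrm{KL}\le\chi^2$, the divergence between the two laws of the whole interaction
is at most
\[
\frac Kn\cdot\frac{(2\beta\eta)^2}{(\beta/2)(3/4)}\le\frac{11K\beta\eta^2}n=\frac12.
\]
By Pinsker's inequality their total variation distance is at most $1/2$. Thus, for uniform
$\theta$, we have $\E\,w_{bij}(\pi^k,\theta)\ge1/4$ in every episode $k$. The average regret is at
least
\[
K\cdot\frac{3L\beta\eta}{4n}\cdot\frac{Bn^2}4=\frac{3Ln}{128}\sqrt{\frac{4BnK}{11}}.
\]
Finally, $n\ge3S^2/16$ and $B\ge L/8$.
\end{proof}

\subsection{Lower Bound for the Horizon and the Robustness Constant}\label{sec:lock}

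In the next construction each block is a combination lock of logarithmic length. The memory enters
the lock rarely, and doing so biases the outcomes only by about $1/\kappa$.

\begin{theorem}\label{thm:lowL}
Let $S\ge6$, $\kappa\ge5$, $L\ge12\log(\kappa L)$ and $K\ge(\kappa S^2L)^2$. There are rewards and
finitely many $\kappa$-robust instruments with four outcomes such that every learner has, in some
environment,
\[
\E\,\regret(K)=\Omega\Big(\frac{\kappa S^2L^2\sqrt K}{\log(\kappa L)}\Big).
\]
For $S=6$, two instruments suffice.
\end{theorem}

\begin{proof}
Set
\[
D=S-5,\quad\alpha=\frac2{\kappa-1},\quad m=\lceil5\log(\kappa L)\rceil,\quad
B=\Big\lfloor\frac L{2m+2}\Big\rfloor,\quad\eta=\frac{D^2}{17\alpha\sqrt K}.
\]
The assumptions give $\alpha\le1/2$, $B\ge1$, $\eta B\le1/4$ and
$(5/8)^m\le(\kappa L)^{-2}\le\alpha^2\beta$.

\textbf{Step 1: Instruments.}
The memory is $\mathbb C^D\oplus\operatorname{span}\{\ket\sS,\ket\sG,\ket\sN,\ket0,\ket1\}$. Let
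$\mathcal X=\{\pm D^{-1/2}\}^D\subset\mathbb C^D$. For $x\in\mathcal X$, define the projectors
\[
\Pi_x=\proj x+\proj0+\proj1,\qquad\Pi'_x=\mathbb I-\Pi_x-\proj\sS-\proj\sG.
\]
An action is a pair $(x,c)\in\mathcal X\times\{0,1\}$. Its outcomes are $\sS$, $\sG$ and
$o=\pm1$, with
\begin{gather*}
\Phi_\sS(X)=\bra\sS X\ket\sS\,\proj x,\qquad\Phi_\sG(X)=\bra\sG X\ket\sG\,\proj\sG,\\
\Phi_o(X)=\frac{1+\alpha o}2\Tr(\Pi_xX)\proj c+\frac12\Tr(\Pi'_xX)\proj\sN.
\end{gather*}
Equation~\eqref{eq:rec} holds with $R_{\sS\sS}=\proj x$, $R_{\sG\sG}=\proj\sG$,
\[
R_{oj}=\frac{1+\alpha o}2\cdot\frac j\alpha\,\proj c+\frac12\Big(1-\frac j\alpha\Big)\proj\sN
\qquad(o,j=\pm1),
\]
and all other blocks zero. Indeed, $\sum_o\|R_{oj}\|_1\le1+2/\alpha=\kappa$. When $D=1$, the
instrument depends only on $c$.

\textbf{Step 2: Environments.}
Each block has rounds numbered $0,\dots,m$ and its own parameter
$(u,v,c^*)\in\mathcal X^2\times\{0,1\}^m$. These parameters are drawn uniformly and independently,
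and $\theta$ denotes their list. Each channel in a block measures whether the memory is in
$\ket\sG$, in one other specified vector, or in the remaining subspace. It keeps $\ket\sG$ and
otherwise acts as follows.
\begin{itemize}
\item After round $0$, it sends $\ket u$ to $\eta\proj v+(1-\eta)\proj\sN$ and the rest to $\ket\sN$.
\item After round $t$, for $1\le t<m$, it keeps $\ket{c^*_t}$ and sends the rest to $\ket\sN$.
\item After round $m$, it sends $\ket{c^*_m}$ to $\ket\sG$ and the rest to
$\beta\proj\sG+(1-\beta)\proj\sS$.
\end{itemize}
Suppose that the block starts in $\ket\sS$ and the agent plays $(x_t,c_t)$ in round $t$. Call the
memory \emph{marked} if round $1$ applies the $\Pi_{x_1}$ term of the instrument. This hidden event
has probability $\eta\gamma$, where $\gamma=\langle x_0,u\rangle^2\langle x_1,v\rangle^2$.

A marked memory gives independent outcomes $o_t=\pm1$ of mean $\alpha$, up to and including the
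first round with $c_t\ne c^*_t$. After that round it behaves as an unmarked memory. If all $m$ bits
are correct, it reaches $\ket\sG$. An unmarked memory gives uniform signs and reaches $\ket\sG$ with
probability $\beta$. The outcome $o_{m+1}\in\{\sS,\sG\}$ of the round after the block reveals the
state in which the block ended.

\textbf{Step 3: Loss of a policy.}
Let $\eta\,w_b(\pi,\theta)$ be the probability that the memory is marked in block $b$ and all $m$
bits are correct. Then $w_b\in[0,1]$ and $\zeta_{b+1}=(1-\beta)(\zeta_b-\eta w_b)$. Every policy
therefore has $\zeta_{B+1}\ge(1-\beta)^B-\eta\sum_bw_b$, while a policy that knows $\theta$ achieves
$\zeta_{B+1}=(1-\beta)^B(1-\eta)^B$. Since $(1-\beta)^B\ge\frac78$ and
$1-(1-\eta)^B\ge\frac78\eta B$,
\begin{equation}\label{eq:gap}
V^*-V^\pi\ge\frac{L\eta}2\sum_{b=1}^B\Big(\frac34-w_b(\pi,\theta)\Big).
\end{equation}
Given the earlier rounds and the marking, the probability that all bits are correct equals the
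probability that $\pi$ outputs the string $c^*$ when it is fed independent signs of mean $\alpha$.
Hence, for a fixed policy and fixed other parameters, the average of $w_b$ over the string $c^*$ of
block $b$ is at most $2^{-m}$.

\textbf{Step 4: Indistinguishability.}
Fix $b$ and the parameters of all other blocks. Let $\mathbb P_0$ be the law of the interaction when
$\eta$ is replaced by zero in block $b$. It does not depend on the parameter $(u,v,c^*)$ of that
block.

Put $\Lambda_t=\prod_{t'=1}^t(1+\alpha o_{t'})$. Let $\Lambda=\Lambda_t$ if the first wrong bit is in
round $t$, and let $\Lambda=\Lambda_m\mathbf 1\{o_{m+1}=\sG\}/\beta$ if no bit is wrong. By Step 2,
the likelihood ratio of one episode under $\mathbb P_\theta$ relative to $\mathbb P_0$ is
$1+\eta\gamma(\Lambda-1)$ if block $b$ starts in $\ket\sS$, and is $1$ otherwise. This ratio has mean
one and is at least $1/2$. Since $-\log(1+s)\le-s+s^2$ for $s\ge-1/2$, the episode contributes at
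most $\eta^2\,\E_0[\gamma^2(\Lambda-1)^2]$ to $\mathrm{KL}(\mathbb P_0\|\mathbb P_\theta)$. Here
$\E_0$ is the expectation under $\mathbb P_0$ given that the block starts in $\ket\sS$.

Now average over $(u,v,c^*)$ with the trajectory fixed. The fourth moment of a sum of random signs
shows that the average of $\gamma^2$ is at most $(3/D^2)^2$. Independently, the first wrong bit is
in round $t$ with probability $2^{-t}$, whatever bits were played. The average of
$\E_0(\Lambda-1)^2$ is therefore at most
\[
\sum_{t\ge1}2^{-t}\big((1+\alpha^2)^t-1\big)+\frac1\beta\Big(\frac{1+\alpha^2}2\Big)^m
\le\frac{2\alpha^2}{1-\alpha^2}+\alpha^2\le4\alpha^2.
\]
Summing over episodes, the average of $\mathrm{KL}(\mathbb P_0\|\mathbb P_\theta)$ is at most
$36K\eta^2\alpha^2/D^4\le1/8$. By the inequalities of Pinsker and Jensen, the average total variation
distance is at most $1/4$.

\textbf{Step 5: Conclusion.}
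Under $\mathbb P_0$ the policy $\pi^k$ is independent of $c^*$. Steps 3 and 4 thus give
$\E\,w_b(\pi^k,\theta)\le2^{-m}+1/4\le1/2$ in the true interaction, for every $b$ and $k$.
By~\eqref{eq:gap}, the average regret is at least
\[
\frac{KL\eta B}8=\frac{LBD^2\sqrt K}{136\,\alpha}.
\]
Finally, $D\ge S/6$, $1/\alpha\ge2\kappa/5$ and $B\ge L/(24\log(\kappa L))$.
\end{proof}

\begin{corollary}[Optimal exponents]\label{cor:exp}
Expected regret $\kappa^aS^bL^c\sqrt K\,\operatorname{polylog}(\kappa SLK)$ is achievable for all
parameter values and all known $\kappa$-robust families if and only if $a\ge1$, $b\ge3$ and $c\ge2$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:known}. For necessity, take the smallest $K$ that each lower bound
allows. Theorem~\ref{thm:lowS} with $L=4$ and $S\to\infty$ gives $b\ge3$. Theorem~\ref{thm:lowL} with
$S=6$, $\kappa=5$ and $L\to\infty$ gives $c\ge2$. The same theorem with $S=6$,
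$L=\lceil24\log\kappa\rceil$ and $\kappa\to\infty$ gives $a\ge1$.
\end{proof}

\section{Application: Work extraction from a correlated source}\label{sec:work}

In the model of~\cite[Section~8]{LHHFG}, a hidden two-state Markov chain emits one of two known qubit
states. An action $a$ selects a measurement basis and a target purity $\lambda$. The reward is the
extracted work, which is $k_BT\log(2\lambda)$ or $k_BT\log(2-2\lambda)$ according to the outcome. If
$p_a(o|i)$ is the probability of outcome $o$ in hidden state $i$, the instrument on the memory is
\[
\Phi^a_o(X)=\sum_{i=1}^2\bra iX\ket i\,p_a(o|i)\,\proj i.
\]
The cumulative dissipation $W_{\mathrm{diss}}(K)$ is the work lost relative to the best policy with the
same actions, so it equals the regret.

\begin{corollary}
Let $K\ge2$. Suppose that every allowed action has $\lambda\in[1/K,1-1/K]$ and
$|p_a(1|1)-p_a(1|2)|\ge\mu>0$. There is a protocol such that, for every source,
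\[
\E\,W_{\mathrm{diss}}(K)=\mathcal O\big(k_BT\,\mu^{-1}L^2\sqrt K\log^{3/2}K\big).
\]
\end{corollary}

\begin{proof}
The $2\times2$ matrix $(p_a(o|i))$ has determinant of modulus at least $\mu$, so each column of its
inverse $C$ has $\ell_1$ norm at most $2/\mu$. The matrices
$R^a_{oj}=\sum_iC_{ij}\,p_a(o|i)\proj i$ satisfy~\eqref{eq:rec} with $\kappa=2/\mu$. The rewards are
bounded by $k_BT\log K$. Apply Theorem~\ref{thm:known} with $S=2$.
\end{proof}

For these parameters, the continuous-action bound of~\cite{LHHFG} is
$\tO(k_BT\mu^{-2}L^3\sqrt K)$.

\appendix
\section{Proof of Proposition~\ref{prop:worst}}\label{app}

The proof solves a zero-sum game by multiplicative weights~\cite{FS} and then boosts the confidence by a
standard elimination argument.

\textbf{Step 1: The list of priors.}
Let $N=|\Omega_0|$ and $J=\lceil2K^2\log N\rceil$, and let $\nu_1$ be uniform. Given $\nu_j$, let
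$G_j(\omega)\in[0,1]$ be the expected regret in $\omega$ of posterior sampling from $\nu_j$, divided by
$2LK$. Set
\[
\nu_{j+1}(\omega)\propto\nu_j(\omega)\exp\Big(\sqrt{8\log(N)/J}\;G_j(\omega)\Big).
\]
This requires no interaction with the true environment. For any gains in $[0,1]$, the exponential weights
bound~\cite[Theorem~2.2]{CBL} states that
\[
\max_{\omega\in\Omega_0}\sum_{j=1}^JG_j(\omega)\le\sum_{j=1}^J\E_{\nu_j}G_j+\sqrt{J\log(N)/2}.
\]
By hypothesis, $2LK\,\E_{\nu_j}G_j\le\mathfrak B$. Posterior sampling from $\nu_j$, with $j$ uniform in
$[J]$, therefore has expected regret at most $\mathfrak B+L$ in each $\omega\in\Omega_0$.

\textbf{Step 2: Environments outside the net.}
Given any $\omega$, replace its components by nearest net points to obtain $\omega_0\in\Omega_0$. For any
policy, the sum $\sum_{\cT_l(\pi)}\|\sigma_\omega-\sigma_{\omega_0}\|_1$ grows by at most $2/(LK^2)$ per
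round. The laws of one episode thus differ by at most $1/K^2$ in total variation, and those of the whole
interaction by at most $1/K$. Values differ by at most $2L/K^2$, so the regret of a fixed sequence of
policies changes by at most $4L/K$. The regret lies in $[0,2LK]$, so the change of law adds at most $2L$.
This proves part 1.

\textbf{Step 3: High probability.}
Put $\mathfrak B'=\mathfrak B+7L$, $m=\lceil\log_2(2/\delta)\rceil$ and $\xi=L\sqrt{2K\log(4m/\delta)}$.
Run $m$ independent copies of the learner from part 1 in turn, each using only its own episodes. After each
sweep, drop every copy whose total reward is more than $2\mathfrak B'+2\xi$ below that of the best active
copy. Stop after $K$ episodes in total.

For the analysis, extend every copy to $K$ episodes of its own. Let $U_i(t)$ and $\regret_i(t)$ be the total
reward and the regret of copy $i$ after $t$ of them. By the maximal Azuma--Hoeffding inequality, with
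probability at least $1-\delta/2$,
\[
|U_i(t)-tV^*+\regret_i(t)|\le\xi\qquad\text{for all }i\le m\text{ and }t\le K.
\]
By Markov's inequality and independence, with probability at least $1-\delta/2$ some copy has
$\regret_i(K)\le2\mathfrak B'$.

Suppose that both events occur. Regret is nondecreasing in $t$, so that copy is never dropped. Any copy that
survives sweep $t$ then has $U_i(t)\ge tV^*-4\mathfrak B'-3\xi$, and hence
$\regret_i(t)\le4\mathfrak B'+4\xi$. Each copy plays at most one episode after the last sweep it survives.
The total regret is therefore at most $m(4\mathfrak B'+4\xi+2L)$, which proves part 2. \qed

\end{document}
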